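\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\UM{\mathbb U}
\def\U{\mathcal U}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Pop{\mathcal P}
\def\eps{\varepsilon}
\def\dGP{d_{\mathrm{GP}}}

\begin{document}

\title{The finite system scheme for the genealogy\\ of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spatial populations in which ancestral lines depend on the state of the surrounding population, so that the genealogy is not given by coalescing random walks. For a class of such models on the torus of side $N$ we prove that the evolving genealogy converges in path space to the neutral tree-valued Fleming-Viot process. The time scale is $N^d$ in dimension $d\ge3$ and $N^2\log N$ in dimension two. We also prove that the number of surviving founders converges to the number of blocks of Kingman's coalescent.

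The class contains the contact process in its whole supercritical phase, and the two-type stepping stone model with mutation and selection of any strength. In particular, the frequency of a type in the symmetric multitype contact process converges to the Wright-Fisher diffusion, and its fixation time converges as well.
\end{abstract}

\noindent{\bf Keywords:} Evolving genealogies, finite system scheme, contact process, selection, Kingman coalescent, tree-valued Fleming-Viot process.

\smallskip
\noindent{\bf AMS 2020 Subject Classification:} Primary: 60K35, 60J90; Secondary: 60K37, 92D25.

\tableofcontents

\section{Introduction}

In a large but finite spatial population the number of families decreases until only one is left. One would like to know how long this takes and what the family tree looks like on that time scale. The finite system scheme of Cox and Greven \cite{CG} answers questions of this kind in terms of the corresponding infinite system. For genealogies, viewed as processes of ultra-metric measure spaces \cite{GPW09,GPW13}, it was carried out by Grieshammer \cite{Gri}: on tori of dimension $d\ge3$ the genealogy of neutral interacting Fleming-Viot processes, rescaled by the volume, converges to the non-spatial tree-valued Fleming-Viot process. Results for samples and for type frequencies go back to \cite{Cox,DGV,LS}, and they are known on many other graphs \cite{Oli,CCC}.

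In all these models the ancestral lines are random walks which are independent until they meet. This property is lost when the local population size fluctuates, and also when selection acts. A line then moves in a random environment made by the population itself, two lines interact before they meet, and the genealogy of a sample is not a Markov coalescent. The notion of an effective population size expresses the belief that on large scales all this changes just one constant. The aim of this paper is to prove it for the basic example of each kind.

To be more precise, consider the contact process on the torus of side $N$. Individuals die at rate one and place offspring on each empty neighbouring site at rate $\lambda$. Above the critical value $\lambda_c$ the population survives for a very long time, but it loses its diversity much earlier. Put
\begin{equation}
\beta_N=N^d\quad(d\ge3),\qquad \beta_N=N^2\log N\quad(d=2).
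\end{equation}
Our main result says that
\begin{itemize}
\item[] for every $d\ge2$ and every $\lambda>\lambda_c$, the evolving genealogy, with time and distances measured in units of $\beta_N$, converges to the tree-valued Fleming-Viot process with a resampling rate $D\in(0,\infty)$.
\end{itemize}
We also obtain the analogue of Cox's theorem on voter model consensus times \cite{Cox}. The convergence of the genealogy holds in the same form for a stepping stone model with selection. However strong selection is, the limit is the \emph{neutral} process.

The closest earlier work concerns the infinite lattice. Neuhauser \cite{Neu} introduced the ranking of potential ancestors in the contact process and its renewal points, and proved clustering for $d\le2$ and coexistence for $d\ge3$; see also \cite{Val}. Birkner, \v Cern\'y, Depperschmidt and Gantert \cite{BCDG} proved central limit theorems for an ancestral line in oriented percolation. From them we take the joint regeneration of several lines and the comparison with independent lines. In dimension one the lines converge to the Brownian web \cite{BGS}. In dimension two the coalescence time of two distant lines was studied for a logistic model in a restricted range of parameters \cite{BDS}. A survey is \cite{BG}. We are not aware of an earlier limit theorem for the genealogy of the contact process on large tori, for any value of $\lambda$.

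The proof uses a structure common to both examples. Every individual has a ranked list of candidate parents, and the true parent is the first candidate that is available. Observed at joint regeneration times, $k$ lines perform a random walk with occasional \emph{defects}. We show that only a tight number of defects occurs before two lines merge, and that the defects come in short episodes which involve a single pair. This gives Kingman's coalescent without any smallness condition on the interaction.

For convergence in path space we follow the idea of \cite{Gri} and control the tree by the masses of the families founded at fixed times. In our models these masses are not martingales. We show that they stay uniformly close to martingales, by conditioning on the present and looking a short time ahead. The number of founders is bounded by adapting the pairing argument of Bramson and Griffeath \cite{BrG}.

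\section{Metric measure spaces and ranked models}

Let $\UM$ be the space of equivalence classes $[X,r,\mu]$ of ultra-metric probability measure spaces. It carries the Gromov-weak topology, which is induced by the Gromov-Prohorov metric $\dGP$ \cite{GPW09}. Points at distance zero are identified. We need two facts. First, weak convergence on $\UM$, and on its finite powers, follows from weak convergence of the distances within finite independent samples \cite{DGP11,Loe}. Second, if $X,Y$ are finite and $\varphi:X\to Y$ changes no distance by more than $\eps$, then
\begin{equation}\label{eq.GP}
\dGP([X,r_X,\mu],[Y,r_Y,\nu])\le \eps+\|\varphi_*\mu-\nu\|_1 .
\end{equation}

\begin{definition}\label{def.FV}
In the \emph{Kingman coalescent with rate $D$ and sampling times} $t_1,\dots,t_k$, line $i$ starts at time $t_i$ and runs backward to time $0$, and each pair of lines present merges at rate $D$.

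The \emph{tree-valued Fleming-Viot process} $\U$ with rate $D$, started in the one-point tree, is the limit of the genealogies of Moran models \cite{GPW13}. It has continuous paths, and samples from $\U_{t_1},\dots,\U_{t_k}$ have the genealogy just described. The distance of two points of $\U_t$ is the time back to their merger, capped at $t$.
\end{definition}

Now fix $d\ge2$. Let $G=\Z^d$ and $G_N=\Z^d/N\Z^d$, both with the sup-distance $|\cdot|$. Let $S$ be a finite set of labels, with a non-empty subset $S_1$ and a distinguished element $o\in S$. A \emph{node} is a pair $v=(x,s)$ of a site and a label. The randomness is an i.i.d.\ family $\omega_{x,n}$, indexed by the sites $x$ and by $n\in\Z$. We call $\omega_{\cdot,n}$ the \emph{layer} $n$.

\begin{definition}\label{def.ranked}
A \emph{ranked model} assigns to each node $v$ and time $n$ a finite, ordered and possibly empty list $C_n(v)$ of nodes, the \emph{candidates}. The lists are given by a fixed function of the layer $n$ which commutes with spatial translations.

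A \emph{chain} of length $m$ from $(v,n)$ is a sequence $v=v_0,\dots,v_m$ with $v_{j+1}\in C_{n-j}(v_j)$. Chains of equal length are ordered lexicographically. On $G_N$, a node is \emph{active} at time $n\ge0$ if it has a chain of length $n$. On $G$, it is active if it has chains of every length.

The \emph{parent} of a node active at time $n$ is its first candidate that is active at time $n-1$. Iterating gives its \emph{ancestral line}. The \emph{individuals} at time $n$ are the active nodes with label in $S_1$. They form the set $\Pop_n$.
\end{definition}

We write $O(r^{-\infty})$ for a quantity that decays faster than every power of $r$.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(A1)] There are radii $R_n(v)$ with $P(R_n(v)>r)=O(r^{-\infty})$ such that the event $\{R_n(v)\le r\}$, and on this event the list $C_n(v)$, depend only on the part of layer $n$ within distance $r$ of $v$. All candidates lie within distance $R_n(v)$. For $r<N/2$ this local rule is the same on $G_N$ as on $G$.
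\item[(A2)] On $G$, the probability that a node has a chain of length $m$ but is not active is $O(m^{-\infty})$.
\item[(A3)] For each $k$ there is $c_k>0$ such that, for any $k$ nodes on $G$, with probability at least $c_k$ each of them has a first candidate which has label $o$ and is active.
\item[(A4)] On $G$, if $|y|_1\le1$, then with positive probability the first candidate of $(0,o)$ is $(y,o)$. For each $x$ there is an $m$ such that with positive probability the first chains of length $m$ from $(0,o)$ and $(x,o)$ end in the same node.
\end{itemize}
\end{assumption}

On $G_N$ all nodes are active at time $0$. For nodes $v,v'$ active at time $n$, put $r_n(v,v')=n-m$, where $m\le n$ is the latest time at which their lines agree, and $m=0$ if there is none. The rescaled genealogy is
\begin{equation}
\U^N_t=\big[\Pop_n,\ r_n/\beta_N,\ \text{uniform distribution}\big],\qquad n=\lfloor t\beta_N\rfloor .
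\end{equation}
If $\Pop_n$ is empty, we take the one-point tree.

\section{Main results: The genealogy of ranked models}

In this section $d\ge2$ and Assumption \ref{ass} holds.

\begin{theorem}\label{thm.main}
There is a constant $D\in(0,\infty)$ such that
\begin{equation}
(\U^N_t)_{t\ge0}\Rightarrow(\U_t)_{t\ge0}
\end{equation}
in the Skorohod topology, where $\U$ is the tree-valued Fleming-Viot process with rate $D$. For $d=2$ one has $D=2\pi\sqrt{\det\Sigma}$, where $\Sigma$ is the covariance matrix in the central limit theorem for one ancestral line on $\Z^2$. For $d\ge3$, $D$ is given by \eqref{eq.D} in terms of two lines on $\Z^d$.
\end{theorem}

The finite dimensional distributions are identified by the next result.

\begin{proposition}\label{prop.sample}
Let $t_1,\dots,t_k>0$ and $n_i=t_i\beta_N+O(N^{1/2})$. Draw $v_i$ independently and uniformly from $\Pop_{n_i}$, or from the active nodes with a prescribed label at time $n_i$. The merger times of their lines, divided by $\beta_N$, and the partition given by their ancestors at time $0$ converge jointly to those of the Kingman coalescent with rate $D$ and sampling times $t_1,\dots,t_k$.
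\end{proposition}

The Gromov-weak topology does not see families of vanishing mass. The first part of the next theorem shows that such families do not survive.

\begin{theorem}\label{thm.founders}
\begin{itemize}
\item[(i)] Let $t>0$, and let $F^N_t$ be the number of distinct ancestors at time $0$ of $\Pop_{\lfloor t\beta_N\rfloor}$. Then $F^N_t\Rightarrow\#_t$, the number of blocks at time $t$ of Kingman's coalescent with rate $D$ started from infinitely many lines.
\item[(ii)] Colour each node at time $0$ independently with probability $y_0$. Let $Y^N_t$ be the fraction of $\Pop_{\lfloor t\beta_N\rfloor}$ with a coloured ancestor at time $0$. Then $Y^N$ converges in the Skorohod topology to the Wright-Fisher diffusion $dY=\sqrt{DY(1-Y)}\,dB$, $Y_0=y_0$.
\end{itemize}
\end{theorem}

\section{Application - The contact process and populations under selection}

\subsection{The contact process}

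On $G_N$ each individual dies at rate $1$, and it places an offspring on each empty nearest neighbour at rate $\lambda$. Initially all sites are occupied. Let $\lambda_c$ be the critical value for survival on $\Z^d$. Let $\U^N_t$ be the set of individuals alive at time $\lfloor t\beta_N\rfloor$, with the uniform distribution. Their distance is the time back to the moment at which their lines of descent join, capped at the age of the population and divided by $\beta_N$.

\begin{theorem}\label{thm.CP}
For all $d\ge2$ and $\lambda>\lambda_c$ there is $D\in(0,\infty)$ such that the following holds.
\begin{itemize}
\item[(i)] $\U^N$ converges in the Skorohod topology to the tree-valued Fleming-Viot process with rate $D$.
\item[(ii)] The first time at which all individuals descend from one founder, divided by $\beta_N$, converges in law to $\sum_{k\ge2}E_k/(\binom k2D)$, where the $E_k$ are independent standard exponentials.
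\item[(iii)] Give the founders i.i.d.\ types from a set of two, and let types be inherited. The frequency of a type at time $\lfloor t\beta_N\rfloor$ converges, as a process, to the Wright-Fisher diffusion with rate $D$. The time until one type is lost, divided by $\beta_N$, converges in law to the absorption time of this diffusion.
\end{itemize}
\end{theorem}

The process in (iii) is Neuhauser's multitype contact process with equal rates.

\subsection{The stepping stone model with selection}

Each site of $G_N$ holds $M\ge1$ individuals, which are \emph{fit} or \emph{unfit}. Let $a,b\ge0$ be finitely supported functions on $\Z^d$, with $a(y)>0$ for $|y|_1\le1$.
\begin{itemize}
\item[(1)] \emph{Resampling and migration.} An individual at $x$ is replaced at rate $a(y)$ by an offspring of each given other individual at $x+y$.
\item[(2)] \emph{Selection.} It is replaced at the additional rate $b(y)$ by an offspring of each given other fit individual at $x+y$.
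\item[(3)] \emph{Mutation.} It becomes fit at rate $\vartheta_1>0$ and unfit at rate $\vartheta_0\ge0$.
\end{itemize}
Initially all individuals are fit. Define $\U^N$ as for the contact process.

\begin{theorem}\label{thm.sel}
For all $d\ge2$ and all such parameters there is $D\in(0,\infty)$ such that $\U^N$ converges in the Skorohod topology to the neutral tree-valued Fleming-Viot process with rate $D$.
\end{theorem}

\begin{remark}
The rates are fixed while $N\to\infty$, and $b$ need not be small. This is the reason why the limit is not the process with selection of \cite{DGP12}. We have no closed formula for $D$ in either example.
\end{remark}

\section{Proofs of the main results}

\subsection{Preparations}

On $G_N$ we only consider times up to $N^{d+1}$. Put $L=\lfloor N^{1/8}\rfloor$. An event is \emph{negligible} if its probability is $O(N^{-\infty})$. Our bounds are uniform in the nodes and times involved, so a union of polynomially many negligible events is negligible. Constants $c,C$ may depend on the model and on the number of lines. We omit integer parts of times.

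Let $\F_n$ be generated by the layers above $n$, and $\G_n$ by the layers up to and including $n$. Activity at time $n$ is $\G_n$-measurable, hence independent of $\F_n$.

\subsubsection{Locality and regeneration}

The \emph{$\ell$-picture} of $(v,n)$ is the ordered collection of its chains of length at most $\ell$, with positions taken relative to $v$, together with the activity of their nodes.

\begin{lemma}\label{lem.local}
\begin{itemize}
\item[(i)] (A2) holds on $G_N$, uniformly in $N$.
\item[(ii)] Let $\ell\le L/2$ and $n\ge2\ell$. Outside an event of probability $O(\ell^{-\infty})$, the $\ell$-picture of $(v,n)$ is a function of the layers in $(n-2\ell,n]$ within distance $3\ell^2$ of $v$. This function is the same for $G$ and $G_N$ and for all $n$.
\item[(iii)] For large $N$, (A3) holds on $G_N$ at all times $n\ge1$, with $c_k/2$ in place of $c_k$.
\item[(iv)] Outside a negligible event, for all $n$ and $s$ the fraction of sites $x$ with $(x,s)$ active at time $n$ is within $N^{-1/4}$ of its mean. The mean is at least $c_1/2$, and for $n\ge L$ it equals its value on $G$ up to $O(N^{-\infty})$.
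\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be the supremum of the lengths of chains from $(v,n)$. With probability $1-O(\ell^{-\infty})$ all radii within distance $2\ell^2$ in the $2\ell$ relevant layers are at most $\ell$. The chains of length at most $2\ell$ are then determined by the noise within distance $3\ell^2$, in the same way on $G$ and $G_N$.

Taking $\ell=L$ and using (A2) gives $P(m\le\zeta\le L)=O(m^{-\infty})$ on $G_N$. If $L<\zeta<n$, then a longest chain passes through a node for which $\zeta=L$. The existence of such a node at any time up to $N^{d+1}$ is negligible. This proves (i).

For (ii), replace ``active'' by ``$\zeta\ge\ell$'' and use (i). For (iii), use that $\zeta\ge L$ implies activity outside a negligible event, and that $k$ boxes of diameter $O(N^{1/4})$ can be lifted to $G$ without changing their overlaps. For (iv), replace ``active'' by ``$\zeta\ge n\wedge L$'' and discard lists whose radius exceeds $L$. The noise at one site then affects $O(L^{2d})$ nodes, and the bounded differences inequality applies.
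\end{proof}

Consider nodes $v_1,\dots,v_k$ at times $n_1,\dots,n_k$. The \emph{leader} of $v_i$ at time $n\le n_i$ is the end of its first chain of length $n_i-n$. It is $\F_n$-measurable. By induction, the line of an active $v_i$ on $[n,n_i]$ is its first chain with an active end. So an active leader lies on the line. We call $n<\min_i n_i$ a \emph{regeneration time} if all $k$ leaders exist, have label $o$ and are active.

\begin{lemma}\label{lem.reg}
On $G$ and on $G_N$ the following holds.
\begin{itemize}
\item[(i)] For $m\le n\le\min_in_i$, the probability that all $v_i$ are active and $[n-m,n)$ contains no regeneration time is $O(m^{-\infty})$.
\item[(ii)] Suppose that $n$ is a regeneration time with leaders $(z_i,o)$. Given this, the lines above $n$ and the regeneration times above $n$, the lines and regeneration times below $n$ have the law of those of the nodes $(z_i,o)$ at time $n$, conditioned to be active.
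\end{itemize}
\end{lemma}

\begin{proof}
(i) We make successive attempts, going backward from $n$. An attempt at time $n'$ succeeds if the event in (A3) occurs for the current leaders. Then $n'-1$ is a regeneration time. Given $\F_{n'}$, this has probability at least $c_k/2$.

If the attempt fails, a first candidate is missing, or has the wrong label, or runs out of chains at some later step. So the failure is revealed at a backward stopping time, and we make the next attempt at that time. By (A2), the conditional probability that an attempt fails and takes more than $\sqrt m$ steps is $O(m^{-\infty})$. The probability of $\lfloor\sqrt m\rfloor$ failures in a row is at most $(1-c_k/2)^{\lfloor\sqrt m\rfloor}$.

(ii) The conditioning event is the intersection of an event in $\F_n$ with the event that all $(z_i,o)$ are active at time $n$. Indeed, on the latter event the lines above $n$ are the first chains down to $n$, and a leader at a time above $n$ is active exactly if it has a chain down to $n$. Below $n$, the leaders of $v_i$ are those of $(z_i,o)$.
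\end{proof}

By (A1) and (i), the following event $\mathcal R$ has a negligible complement for each fixed $k$: all radii are at most $L$, and for any $k$ active nodes every time interval of length $L$ below them contains a regeneration time. On $\mathcal R$ a line moves by at most $L$ per unit time.

\subsubsection{The regeneration chain}

By Lemma \ref{lem.reg}(ii), the positions of $k$ lines at successive regeneration times form a Markov chain. A \emph{step} consists of a duration and $k$ displacements. Let $p(z,\cdot)$ be its law from the state $z\in G_N^k$ at a time $n\ge L$. Durations and displacements have tails $O(r^{-\infty})$, uniformly in $z$. Put $\Delta(z)=\min_{i\ne j}|z_i-z_j|$.

We compare $p$ with two laws on the lattice $G$. Let $\hat p$ be the law of a step when each line has its own independent copy of the noise. Let $p_x$ be the law when lines $1$ and $2$ start at difference $x$ and share one copy, while the others have their own copies. Lemma \ref{lem.reg} holds for these systems with the same proof.

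\begin{lemma}\label{lem.kernel}
In total variation:
\begin{itemize}
\item[(i)] Up to $O(N^{-\infty})$, $p(z,\cdot)$ does not depend on $n\ge L$.
\item[(ii)] $\|p(z,\cdot)-\hat p\|=O(\Delta(z)^{-\infty})$ and $\|p_x-\hat p\|=O(|x|^{-\infty})$.
\item[(iii)] If $z_1-z_2=x$ is fixed while $N$ and all other distances tend to infinity, then $p(z,\cdot)\to p_x$.
\end{itemize}
\end{lemma}

\begin{proof}
The step is determined by the $\ell$-pictures of the $k$ nodes unless its duration exceeds $\ell$, which has probability $O(\ell^{-\infty})$. The conditioning events have probability at least $c_k/2$. Now apply Lemma \ref{lem.local}(ii), using that disjoint boxes carry independent noise. Take $\ell=L/2$ in (i), $\ell=\min(L/2,\sqrt{\Delta(z)/7})$ in (ii), and let $\ell\to\infty$ slowly in (iii). The bound for $p_x$ is obtained in the same way.
\end{proof}

From now on we use the kernel for $n=L$ at all times. As long as the chain stays above time $L$, this changes only a negligible event.

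The \emph{free walk} $\hat Z$ on $G_N^k$ has i.i.d.\ steps with law $\hat p$. Let $\bar m$ be their mean duration. The difference $W$ of two coordinates of $\hat Z$ is a symmetric random walk with all moments. Let $\hat\Sigma$ be the covariance matrix of its steps, and $T_y$ its hitting time of $y$.

A sequence of states $z^N$ is \emph{spread out} if $\Delta(z^N)\to\infty$ for $d\ge3$, and if $\log\Delta(z^N)/\log N\to1$ for $d=2$. For random states we ask for convergence in probability. A limit statement that holds for all deterministic spread-out sequences also holds for random ones. Finally, put $\phi(r)=r^{2-d}$ for $d\ge3$ and $\phi(r)=1/\log r$ for $d=2$.

\begin{lemma}\label{lem.RW}
\begin{itemize}
\item[(i)] $P(W_j=x)\le C(j^{-d/2}+N^{-d})$, and $P(\hat Z_j=z)\le CN^{-dk}$ for $j\ge N^2$. If $j/N^2\to\infty$, then $N^{dk}P(\hat Z_j=z)\to1$ uniformly. If $t_N/N^2\to\infty$, then $\hat Z$ is asymptotically uniform at the first step at which the elapsed time exceeds $t_N$.
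\item[(ii)] From any start, the expected number of visits of $W$ to $y$ before $T_0$ is at most $C|y|$. This holds on $G$ as well.
\item[(iii)] From a spread-out start, $T_0/\beta_N$ converges in law to an exponential variable with mean $\gamma\in(0,\infty)$. For $d=2$, $\gamma=1/(\pi\sqrt{\det\hat\Sigma})$.
\item[(iv)] There is $r_0$ such that for $r_0\le r\le N$ and $|x|\le r$,
\[
P_x(T_0\le r^2)\ge c\phi(r),\qquad P_x(T_0\le2r^2)\le C\,P_x(T_0\le r^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call a step \emph{simple} if it has duration one and moves the coordinates independently and uniformly in $\{|y|_1\le1\}$. By (A3) and (A4), $\hat p$ is a mixture in which the law of a simple step has positive weight. Outside an event of probability $e^{-cj}$, at least $cj$ of the first $j$ steps are simple. Condition on the durations, on which steps are simple, and on the other steps. The claims then reduce to the standard ones for lazy simple random walk.

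(ii) The expected number of visits is at most the effective resistance between $0$ and $y$. The nearest neighbour edges have conductance at least $c$.

(iii) This is the classical computation (compare \cite{Cox}). With $w=e^{-a/\beta_N}$ we have $E_xw^{T_0}=g(x)/g(0)$, where $g(x)=\sum_jw^jP_0(W_j=x)$. Let $j_N/N^2\to\infty$ slowly. By (i) the terms with $j>j_N$ contribute $(1+o(1))\beta_N/(aN^d)$ to both sums.

For $d\ge3$, by (i) and dominated convergence, the remaining terms contribute $o(1)$ to $g(x)$. They contribute $\gamma+o(1)$ to $g(0)$, where $\gamma$ is the Green function of $W$ on $G$ at the origin.

For $d=2$, the terms with $N^{2-\eps}<j\le j_N$ contribute $O(\eps\log N)$. A displacement larger than $N^{1-\eps/4}$ in the first $N^{2-\eps}$ steps is negligible. So these steps contribute $o(1)$ to $g(x)$ and, by the local limit theorem, $(1-\eps/2+o(1))\gamma\log N$ to $g(0)$. In both cases $g(x)/g(0)\to1/(1+a\gamma)$.

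(iv) Let $g_t(x)=\sum_{j\le t}P_0(W_j=x)$. Then
\[
g_t(x)/g_t(0)\le P_x(T_0\le t)\le g_{2t}(x)/g_t(0).
\]
For $t=r^2$, the local limit theorem on $G$ gives $g_t(x)\ge cr^{2-d}$. By (i), $g_{4t}(x)\le g_t(x)+Cr^{2-d}$, and $g_t(0)$ is at most $C$ for $d\ge3$ and at most $C\log r$ for $d=2$. Both claims follow.
\end{proof}

\subsection{The first merger}

Let $J$ be the first step of the regeneration chain after which two coordinates agree, and let $\tau_J$ be the time elapsed by then.

\begin{proposition}\label{prop.first}
Let $k\ge2$. Every sequence of values of $N$ has a further subsequence along which, for some $D_k\in(0,\infty)$ and all spread-out starts, the following holds.
\begin{itemize}
\item[(i)] $\tau_J/\beta_N$ converges in law to an exponential variable with rate $\binom k2D_k$.
\item[(ii)] With probability tending to one, exactly one pair agrees at step $J$. This pair is asymptotically uniform and independent of $\tau_J$. The $k-1$ distinct positions are spread out.
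\item[(iii)] Let $t_N/\beta_N\to t>0$. With probability tending to one, either $\tau_J\le t_N$, or the first state reached after elapsed time $t_N$ has $\Delta\ge N/\log N$.
\end{itemize}
The constant $D_2$ does not depend on the subsequence. It is the constant $D$ of Theorem \ref{thm.main}.
\end{proposition}

\begin{proof}
We couple each step of the chain maximally with a step of the free walk. A step is a \emph{defect} if the coupling fails or if two coordinates agree after it. From the state $z$ this has probability at most $\kappa(\Delta(z))$, where $\kappa(r)=O(r^{-\infty})$. Let $\sigma$ be the first defect. Before $\sigma$ the chain equals the free walk, and no difference has hit $0$. Lemma \ref{lem.RW}(ii) therefore gives, from any start,
\begin{equation}\label{eq.defect}
P(\text{step $\sigma$ starts from a state with }\Delta>R)\le C\sum_{|y|>R}|y|\,\kappa(|y|)=O(R^{-\infty}).
\end{equation}

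\medskip\noindent{\bf Step 1: The state at the first defect.}
By \eqref{eq.defect}, up to probability $O(R^{-\infty})$, $\sigma$ lies between the first time a difference of the free walk enters $\{|y|\le R\}$ and the first time one hits $0$. Apply Lemma \ref{lem.RW}(iii) to each of the finitely many points of this ball. It follows that $\sigma/\beta_N$ is tight in $(0,\infty)$.

By Lemma \ref{lem.RW}(i), the probability that at some step in $[N^2,K\beta_N]$ one pair of the free walk is within distance $R$ and another pair is within distance $N/\log N$ is at most
\[
CK\beta_N\,R^d\,(N/\log N)^d\,N^{-2d}\longrightarrow0 .
\]
So with probability tending to one, step $\sigma$ starts with one pair at a tight distance and all other pairs at distance at least $N/\log N$. The expected number of steps up to $\sigma$ that start with $\Delta\le R$ is bounded. Hence the duration and the displacements of step $\sigma$ are tight too. Let $\xi$ be the difference of the close pair, taken in random order, after this step.

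\medskip\noindent{\bf Step 2: Loss of memory.}
Pass to a subsequence along which $(\sigma/\beta_N,\xi)$ converges from the uniform start. Free walks from two spread-out starts can be coupled to agree at a step $j_N$ with $N^2\ll j_N\ll\beta_N$. By Step 1, with probability tending to one no defect occurs earlier. So the limit is the same for all spread-out starts. By symmetry, the close pair is asymptotically uniform and independent of $(\sigma/\beta_N,\xi)$.

The state $\hat Z_{t\beta_N}$ is asymptotically uniform, and hence spread out. At continuity points of the limit, the Markov property gives
\[
P(\sigma>(t+s)\beta_N,\ \xi=y)=P(\sigma>t\beta_N)\,P(\sigma>s\beta_N,\ \xi=y)+o(1).
\]
Thus in the limit $\sigma/\beta_N$ is exponential with some rate $\mu\in(0,\infty)$, and $\xi$ is independent of it, with some law $\nu$.

\medskip\noindent{\bf Step 3: The episode after the defect.}
For any fixed number of steps after $\sigma$ the other pairs stay at distance at least $N/(2\log N)$, with probability tending to one. By Lemma \ref{lem.kernel}(iii), the difference of the close pair converges to the Markov chain on $G$ given by the laws $p_x$. Let $u(x)$ be the probability that this chain hits $0$ from $x$. It is the probability that the lines of two active nodes $(0,o)$ and $(x,o)$ on $G$ merge.

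By (A3) and (A4), $u(x)>0$ for all $x$. So every $x\neq0$ is transient, and almost surely the chain hits $0$ or tends to infinity.

For $d=2$ the second case is impossible. Indeed, the free difference on $G$ is recurrent, so a defect occurs almost surely, and \eqref{eq.defect} holds on $G$. For a fixed large $R$, the chain therefore visits $\{|y|\le R\}$ with probability at least $1/2$ from every start. It cannot tend to infinity, and $u\equiv1$.

Hence there are $K_N\to\infty$, growing slowly, with the following property. With probability tending to one, within $K_N$ steps after $\sigma$ either the close pair has merged and the remaining positions are spread out, or $d\ge3$ and all $k$ positions are spread out again. The probability of a merger tends to $q=\sum_y\nu(y)u(y)>0$, and this event is asymptotically independent of $\sigma/\beta_N$.

\medskip\noindent{\bf Step 4: Iteration.}
Call a free stretch together with its episode a \emph{cycle}. By Steps 2 and 3, successive cycles are asymptotically i.i.d., and the number of cycles up to $J$ is asymptotically geometric with parameter $q$. An episode takes time $o(\beta_N)$, and $j$ free steps take time $(1+o(1))\bar mj$. This proves (i) and (ii), with $\binom k2D_k=\mu q/\bar m$.

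For (iii), let $\eps>0$. The limiting end points of the cycles have continuous laws. So, except with a probability that vanishes as $\eps\to0$, on $\{\tau_J>t_N\}$ the time $t_N$ falls into one of the first $1/\eps$ free stretches, at least $\eps\beta_N$ after its beginning. Apply the last claim of Lemma \ref{lem.RW}(i) to the free walk of each of these stretches. A uniform state has $\Delta\ge N/\log N$ with probability tending to one.

\medskip\noindent{\bf Step 5: The constant.}
Let $k=2$, and first let $d=2$. By recurrence, the free difference needs only a tight number of steps to get from $\{|y|\le R\}$ to $0$. So $T_0-\sigma$ is tight, and $\mu=\pi\sqrt{\det\hat\Sigma}$. Moreover $q=1$. Regeneration gives a central limit theorem for one line, with covariance $\Sigma$ per unit time. Computing the limit law of the difference of two independent lines in two ways gives $\hat\Sigma=2\bar m\Sigma$. Hence $D_2=2\pi\sqrt{\det\Sigma}$.

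Now let $d\ge3$. For the difference chain on $G$, let $\tilde p(x,y)$ be the probability to step from $x\neq0$ to $y$ without a defect, and $p^*(x,y)$ the probability to do so with a defect. Put $v_j(y)=\sum_{x\ne0}\tilde p^{\,j}(x,y)$. Since $\tilde p$ is dominated by the kernel of the free difference, $v_1\le v_0\le 1$. Thus $v_j$ decreases to a limit $v$.

Define $p^*_N$ and $v^N_j$ in the same way on $G_N$. They converge pointwise to $p^*$ and $v_j$, by Lemma \ref{lem.kernel}. We have $\sum_y(v^N_0-v^N_1)(y)\le\sum_x\kappa(|x|)\le C$. So Lemma \ref{lem.RW}(i) gives
\[
0\le v^N_i(y)-v^N_j(y)\le C\big(i^{1-d/2}+jN^{-d}\big),\qquad 1\le i\le j .
\]
From the uniform start,
\[
P(\sigma\le\delta N^d,\ \xi=y')=N^{-d}\sum_{j<\delta N^d}\sum_yv^N_j(y)\,p^*_N(y,y')+o(1).
\]
Let $N\to\infty$, divide by $\delta$ and let $\delta\to0$. This gives $\mu\nu(y')=\sum_yv(y)p^*(y,y')$, and therefore
\begin{equation}\label{eq.D}
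D_2=\frac1{\bar m}\sum_{y,y'}v(y)\,p^*(y,y')\,u(y').
\end{equation}
The right side refers only to $G$, so it does not depend on the subsequence.
\end{proof}

\subsection{Proof of Proposition \ref{prop.sample}}

Work along a subsequence for which Proposition \ref{prop.first} holds for all $k$. By Lemma \ref{lem.local}(iv), the number of nodes from which $v_i$ is drawn is deterministic up to a factor $1+o(1)$. So, for any part of the sample, we may instead draw nodes uniformly and condition them to be active. The error in total variation is $o(1)$. Under this law Lemma \ref{lem.reg}(ii) applies.

Group the nodes into batches with equal $t_i$, and go backward in time. The positions in the first batch are asymptotically uniform. On $\mathcal R$ the lines move by $O(N^{5/8})$ in time $O(N^{1/2})$. So at the first regeneration time below the batch they are spread out.

We now apply Proposition \ref{prop.first} repeatedly, deleting one coordinate at each merger. On $\mathcal R$, a merger is recorded by the chain with a delay of at most $L$.

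Consider a regeneration time just above the next batch. By part (iii) of that proposition, the distinct lines are then at mutual distance at least $N/\log N$, with probability tending to one. The new positions are asymptotically uniform and independent of these lines. So at the first joint regeneration time below the batch no further merger has occurred, all lines are spread out, and we can continue. In the same way the distinct lines are far apart at time $3L$, and on $\mathcal R$ they do not merge in $[0,3L]$.

The limit is the coalescent in which each pair merges at rate $D_j$ while $j$ lines are present. Take a single batch of size $k$. The merger time of lines $1$ and $2$ has density $D_k$ at zero. By the case of two lines it also has density $D_2$ at zero. So $D_k=D_2=D$, and the limit does not depend on the subsequence. \qed

\subsection{Proof of Theorem \ref{thm.main}}

Proposition \ref{prop.sample} gives convergence of the finite dimensional distributions, and in particular tightness at each fixed time. By \cite[Corollary 3.7.4]{EK} it remains to bound the modulus of continuity.

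For $m\le n$ and a set $A$ of nodes, let $X^m_n(A)$ be $N^{-d}$ times the number of individuals at time $n$ whose ancestor at time $m$ lies in $A$. By Lemma \ref{lem.local}(iv), the total mass converges to a constant $\rho>0$, uniformly in $n\ge L$. The next lemma replaces the martingale property that these masses have in the neutral Fleming-Viot model.

\begin{lemma}\label{lem.mart}
Let $m\vee L\le m'\le H\le N^{d+1}$, and let $A$ be $\G_{m'}$-measurable. Put $\mathcal M_n=E[X^m_H(A)\,|\,\G_n]$. Outside a negligible event,
\[
\max_{m'\le n\le H-L}\big|\mathcal M_n-X^m_{n+L}(A)\big|\le2N^{-1/4}.
\]
The set $A$ may also depend on additional independent randomness, which is then included in $\G_{m'}$.
\end{lemma}

\begin{proof}
Fix $n$, and put $\pi_h(y)=E[X^n_{n+h}(\{y\})\,|\,\G_n]$. Let $A_n$ be the set of nodes active at time $n$ whose ancestor at time $m$ is in $A$. Then
\[
\mathcal M_n=\pi_{H-n}(A_n),\qquad E[X^m_{n+L}(A)\,|\,\G_n]=\pi_L(A_n).
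\]
Given $\G_n$, the mass $X^m_{n+L}(A)$ is a function of the $L$ independent layers above $n$. After lists with radius larger than $L$ are discarded, the noise at one site affects $O(L^{2d})$ nodes. By the bounded differences inequality, the mass is within $N^{-1/4}$ of $\pi_L(A_n)$ outside a negligible event. By Markov's inequality and a union bound over $n$, it is now enough to show
\begin{equation}\label{eq.pi}
E\|\pi_h-\pi_L\|_1=O(N^{-\infty}),\qquad L\le h\le H-n .
\end{equation}

Decompose according to the lowest regeneration time $n+j\ge n$ of a single line that starts at time $n+h$. By Lemma \ref{lem.reg}(i), the lines without such a time with $j\le L/2$ contribute $O(N^{-\infty})$ to the expected norm. For the other lines, two events occur for some site $z$:
\begin{itemize}
\item[(a)] the leader at time $n+j$ is $(z,o)$;
\item[(b)] $(z,o)$ is active at time $n+j$ and has no regeneration time in $[n,n+j)$.
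\end{itemize}
The first event is in $\F_{n+j}$. The second event and the ancestor of $(z,o)$ at time $n$ are $\G_{n+j}$-measurable. By translation invariance, the probability of (a), summed over all starting nodes with label in $S_1$, is
\[
\alpha_{h-j},\qquad\text{where }\ \alpha_i=\sum_{s\in S_1}P\big(\text{the leader of $(0,s)$ after $i$ steps has label }o\big).
\]
Therefore $\pi_h=\sum_{j\le L/2}\alpha_{h-j}w_j$ up to the error above. Here $w_j(y)$ is the average over $z$ of the conditional probability, given $\G_n$, that (b) holds and the ancestor is $y$. It does not depend on $h$, and $\|w_j\|_1\le1$.

Multiplied by the probability that a node with label $o$ is active, each term of $\alpha_i$ is the probability of a regeneration after exactly $i$ time steps. Up to a negligible event, the regeneration times of one line form the same delayed renewal process as on $G$. This process is aperiodic, and its delay and increments have all moments. The renewal theorem with polynomial rates \cite{Lin} gives $\alpha_i=\alpha_\infty+O(N^{-\infty})$ for $i\ge L/2$. This proves \eqref{eq.pi}.
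\end{proof}

We also need a moment bound. Let $m=s\beta_N$, $n=t\beta_N+O(N^{1/2})$ and $n'=(t+\delta)\beta_N+O(N^{1/2})$, with $0\le s<t$. Then
\begin{equation}\label{eq.four}
\limsup_{N\to\infty}E\sum_y\big(X^m_{n'}(\{y\})-X^m_n(\{y\})\big)^4\le C\delta^2 .
\end{equation}
To see this, expand the fourth power. By Proposition \ref{prop.sample}, the limit is $\rho^4$ times an alternating sum of $16$ probabilities that four Kingman lines have merged by time $s$, each line being started at $t$ or at $t+\delta$. Realize all $16$ systems with one Poisson clock of rate $D$ for each pair $i<j$, which merges $j$ into $i$ if both are present. If no clock involving line $i$ rings in $[t,t+\delta]$, then the starting time of this line is irrelevant and the alternating sum vanishes. For all four lines to be involved at least two rings are needed, which has probability $O(\delta^2)$.

Now fix $T,\eps>0$ and an integer $0\le j\le T/\eps$. Put $m=j\eps\beta_N$, $m'=(j+1)\eps\beta_N$ and $H=(j+5)\eps\beta_N$. Sample $k$ individuals at time $m'$. Let $y_1,\dots,y_k$ be their ancestors at time $m$, and let $A_0$ be the set of all other nodes. By Proposition \ref{prop.sample},
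\[
\limsup_{N\to\infty}E\,X^m_{m'+L}(A_0)\le\rho\,\eta_k .
\]
Here $\eta_k$ is the probability that a Kingman line merges with none of $k$ others within time $\eps$. It tends to $0$ as $k\to\infty$.

Let $I=[(j+2)\eps\beta_N,(j+4)\eps\beta_N]$. By Lemma \ref{lem.mart} and Doob's inequality for non-negative martingales,
\[
\limsup_{N\to\infty}P\Big(\max_{n\in I}X^m_n(A_0)>\eps\Big)\le\rho\,\eta_k/\eps .
\]
Next, cover $I$ by $O(1/\delta)$ intervals of length $\delta\beta_N$. By Lemma \ref{lem.mart}, Doob's $L^4$-inequality and \eqref{eq.four}, the probability that one of the masses $X^m_\cdot(\{y_i\})$ oscillates by more than $\eps/k$ on one of these intervals is at most $C(k,\eps)\delta+o(1)$.

Choose first $k$ large and then $\delta$ small. With probability as close to one as we like, for all $j$ and all $n,n'\in I$ with $|n-n'|\le\delta\beta_N$, the normalized measures $X^m_n$ and $X^m_{n'}$ then differ by at most $C\eps$ in $\|\cdot\|_1$. The map that sends an individual at time $n$ to its ancestor at time $m$ changes distances by at most $n-m$. So by \eqref{eq.GP} the rescaled trees at times $n$ and $n'$ are within $C\eps$ of each other. The constant $C$ does not depend on $\eps$.

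Finally, for $t\le3\eps$ the tree $\U^N_t$ has diameter at most $3\eps$. This bounds the modulus of continuity on $[0,T]$ and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm.founders}}

We start with a lower bound for the merging of two nearby lines.

\begin{lemma}\label{lem.pair}
There are $c,C,r_1$ with the following property. Let $r_1\le r\le N$, and take two nodes with label $o$ at distance at most $r$, at a time $n\ge Cr^2+L$. With probability at least $c\phi(r)$ both are active and their lines merge within time $Cr^2$.
\end{lemma}

\begin{proof}
Both nodes are active with probability at least $c_2/2$, and we condition on this. Let $x$ be their difference. For the free difference put $h=P_x(T_0\le r^2)$, so that $h\ge c\phi(r)$. For $r_0\le|y|\le r$, Lemma \ref{lem.RW}(iv) gives
\[
P_x(T_y\le r^2)\le\frac{P_x(T_0\le2r^2)}{P_y(T_0\le r^2)}\le C|y|^dh .
\]
By Lemma \ref{lem.RW}(ii), the expected number of visits to $y$ before $T_0\wedge r^2$ is then at most $C|y|^{d+1}h$. As in \eqref{eq.defect}, the probability that the first defect occurs within $r^2$ steps and starts outside $\{|y|\le R\}$ is at most
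\[
h\,O(R^{-\infty})+O(r^{-\infty}).
\]
The probability that $r^2$ free steps take more time than $2\bar mr^2$ is $O(r^{-\infty})$. On $\{T_0\le r^2\}$ a defect occurs within $r^2$ steps. So for $R$ and $r_1$ large, the true difference enters $\{|y|\le R\}$ within time $2\bar mr^2$ with probability at least $h/2$. From there it hits $0$ within a bounded time with probability at least $c$, by (A4) and Lemma \ref{lem.kernel}(iii).
\end{proof}

\noindent{\bf Proof of (i).}
Put $n=t\beta_N$, and say that the time $n-j$ has \emph{depth} $j$. Let $b_j$ be the expected number of distinct ancestors at depth $j$ of all nodes active at time $n$. It is non-increasing in $j$.

Let $\Lambda_0$ be the set of all nodes at time $n$. For $j\ge1$, let $\Lambda_j$ be the set of their leaders at depth $j$ that have label $o$. Put $a_j=E|\Lambda_j|$. The set $\Lambda_j$ is $\F_{n-j}$-measurable, and its active members are ancestors. Hence $a_j\le Cb_j$.

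Conversely, follow a line down to its last regeneration time at depth at most $j$. This shows that every ancestor at depth $j$ is the ancestor of a node of some $\Lambda_i$, $i\le j$, which has no regeneration time at the depths $(i,j]$. By Lemma \ref{lem.reg}(i),
\begin{equation}\label{eq.conv}
b_j\le\sum_{i=0}^ja_i\,\psi(j-i),\qquad\text{where }\psi\le1\text{ and }\psi(m)=O(m^{-\infty}).
\end{equation}

We claim that there is $B_0$ such that, if $b_i\le B$ and $B_0\le B\le|S|N^d$, then $b$ drops to $B/2$ within a further depth $C\beta_N/B$.

Put $r=\lceil A(N^d/B)^{1/d}\rceil$, with a large constant $A$, and $B_0=(2A)^d$. Then $r\le N$. Suppose that $j\ge i+r^2$ and $b_j>B/2$. In \eqref{eq.conv}, the depths smaller than $i$ contribute at most $|S|N^d\sum_{m\ge r^2}\psi(m)$. Since $N^d\le Br^d$, this is at most $B/8$ for large $A$. The depths in $[i,j-K)$ contribute at most $CB\sum_{m>K}\psi(m)$, which is at most $B/8$ for a large $K$ that does not depend on $A$. So there is $l\in[j-K,j]$ with
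\[
a_l\ge B/(4K+4).
\]

Partition the torus into boxes of side at most $r$. This takes at most $(2/A)^dB$ boxes, which is at most $a_l/2$ for large $A$. So we can choose, in an $\F_{n-l}$-measurable way, disjoint pairs from $\Lambda_l$, each inside one box, whose expected number is at least $a_l/4$. Each pair that is active and merges reduces the number of ancestors by one. By Lemma \ref{lem.pair},
\[
b_{j+Cr^2}\le b_{j-K}-cB\phi(r).
\]
After $C/\phi(r)$ such rounds we have $b\le B/2$. They take a depth $Cr^2/\phi(r)\le C\beta_N/B$, which proves the claim.

Start from $b_0\le|S|N^d$ and sum over the successive halvings. For $0<3\eps<t$ and $j=\eps\beta_N$ we obtain $b_j\le C(\eps)$, uniformly in $N$. Hence $a_i\le C(\eps)$ for $j\le i\le2j$.

Now sample $k$ individuals at depth $2j$. We bound the expected number of ancestors at depth $3j$ of the population at time $n$ that are not ancestors of this sample. As in \eqref{eq.conv}, each of them is the ancestor of a node of some $\Lambda_i$, $i\le2j$, which has no regeneration time at the depths $(i,2j]$ and whose line has not met the sample by depth $3j$.

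The depths $i<2j-K$ contribute at most $C(\eps)\sum_{m>K}\psi(m)+o(1)$. For $i\ge2j-K$, translation invariance allows us to treat a given node as uniformly placed. By Proposition \ref{prop.sample}, its line misses the sample with probability at most $\eta_k+o(1)$. So the expected number is at most
\[
C(\eps)\Big(\sum_{m>K}\psi(m)+(K+1)\eta_k\Big)+o(1).
\]
This is small if first $K$ and then $k$ is large. With high probability, $F^N_t$ is thus at most the number of founders of the sample. By Proposition \ref{prop.sample}, it is asymptotically dominated by $\#_{t-2\eps}$. A large sample at time $n$ shows that it asymptotically dominates $\#_t$. Let $\eps\to0$. \qed

\medskip\noindent{\bf Proof of (ii).}
The moment $E\prod_iY^N_{t_i}$ equals $E\,y_0^{F}+o(1)$, where $F$ is the number of founders of a sample taken at the times $t_i\beta_N$. By Proposition \ref{prop.sample} and the duality with Kingman's coalescent, the finite dimensional distributions converge to those of $Y$. The same holds if the times are shifted by $L$.

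On $\mathcal R$, up to time $2L$ each founder has $O(L^{2d})$ descendants at any one time. By Chebyshev's inequality and a union bound, the frequency is $y_0+o(1)$ uniformly on $[0,2L]$. For later times apply Lemma \ref{lem.mart} to the set of coloured founders, with $m=0$ and $m'=L$. Since $E|Y_{t+\delta}-Y_t|^4\le C\delta^2$, Doob's $L^4$-inequality bounds the modulus of continuity as in the proof of Theorem \ref{thm.main}. \qed

\section{Proof of the application}

We construct both processes from Poisson processes of arrows and marks. Let $\omega_{x,n}$ consist of the marks at $x$ and the arrows into $x$ during $(n-1,n]$. To obtain $C_n(v)$, start with the list $(v)$ at time $n$ and go backward through this interval, updating the list at each event.

Let $R_n(v)$ be the largest distance reached from $v$ by following arrows backward during the interval. The expected number of paths that use $j$ arrows is at most $C^j/j!$. So (A1) holds in both models.

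\subsection{Proof of Theorem \ref{thm.CP}}

There is only one label. Death marks occur at rate $1$, and arrows at rate $\lambda$ for each ordered pair of neighbours. The updates are those of \cite{Neu}:
\begin{itemize}
\item[(1)] At a death mark at $y$, delete $y$ from the list.
\item[(2)] At an arrow from $z$ to $y$, insert $z$ immediately after $y$.
\end{itemize}
Of repeated entries we keep the first. A birth succeeds only on an empty site. By induction over the events, $x$ is occupied at time $n$ exactly if some entry of the list is occupied, and its ancestor then sits at the first occupied entry. So ``active'' means ``occupied'', and the lines of Definition \ref{def.ranked} are the true lines at integer times. The two notions of distance differ by at most one.

Chains correspond to backward infection paths. By self-duality, (A2) concerns the extinction time $\tau$ of the contact process on $\Z^d$ started from one site. It is known that for every $\lambda>\lambda_c$ there are $c,C>0$ with
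\[
P(t<\tau<\infty)\le Ce^{-ct}\qquad\text{for all }t;
\]
see \cite[Part I, Theorem 2.30]{Lig}. This gives (A2).

If $k$ sites have no death marks in $(n-1,n]$, each is its own first candidate. By the Harris-FKG inequality they are all active at time $n-1$ with probability at least $P(\tau=\infty)^k$. This gives (A3).

Going backward, an arrow from a neighbour $y$ to $x$ followed by a death mark at $x$ moves the first entry from $x$ to $y$. Any finite sequence of such moves has positive probability, and so has no move at all. This gives (A4).

Part (i) is now Theorem \ref{thm.main}, and the first claim of (iii) is Theorem \ref{thm.founders}(ii). The number of founders is non-increasing in time, and
\[
P(F^N_t=1)\to P(\#_t=1),
\]
which gives (ii). A lost type does not return, and the probability that only one type is present at time $t\beta_N$ converges to
\[
E\big[y_0^{\#_t}+(1-y_0)^{\#_t}\big]=P(Y_t\in\{0,1\}).
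\]
This gives the second claim of (iii). \qed

\subsection{Proof of Theorem \ref{thm.sel}}

Here we use the ancestral selection graph \cite{KN}, ordered and pruned in the spirit of \cite{LKBW}. Write $\iota=(x,i)$ for the $i$th position at site $x$. Each position carries two nodes. The node $(\iota,*)$ will always be active, and $(\iota,+)$ will be active exactly if the individual at $\iota$ is fit. So
\[
S=\{1,\dots,M\}\times\{*,+\},\qquad S_1=\{1,\dots,M\}\times\{*\},\qquad o=(1,*).
\]
Neutral arrows have the rates $a$, and selective arrows have the rates $b$. A selective arrow is used only if its source is fit. The updates are:
\begin{itemize}
\item[(1)] At a neutral arrow from $\iota'$ to $\iota$, replace $\iota$ by $\iota'$ in every entry.
\item[(2)] At a selective arrow from $\iota'$ to $\iota$, insert $(\iota',+)$ immediately before every entry at $\iota$.
\item[(3)] At a mutation to unfit at $\iota$, delete $(\iota,+)$.
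\item[(4)] At a mutation to fit at $\iota$, replace $(\iota,+)$ by $(\iota,*)$.
\end{itemize}
In each case, an entry is active after the event exactly if one of the entries replacing it is active before the event, and the first such entry is at the position of the true ancestor. So activity has the meaning stated above, and lines of nodes project onto the true ancestral lines.

A list that contains an entry with $*$ never becomes empty. A non-empty list without such an entry acquires one at rate at least $\vartheta_1$. So the probability in (A2) is at most $e^{-\vartheta_1m}$.

For (A3), consider the at most $k$ sites involved. With probability at least $c^k$, the only events at each of them are, going backward, a mutation to fit at every position, and then neutral arrows from position $1$ to all other positions. Every node at such a site $x$ then has the list consisting of $(x,o)$ alone. For (A4), move the entry with neutral arrows.

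So Theorem \ref{thm.main} applies. Two lines of nodes may be at the same position with different labels. The true lines have then merged, so the positions agree at all earlier times, and the nodes agree at the next regeneration time. On $\mathcal R$, the distance $r_n$ therefore differs from the true distance by at most $L+1=o(\beta_N)$, for all pairs and all times. By \eqref{eq.GP} the two rescaled genealogies have the same limit. \qed

\end{document}
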